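\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bT}{\boldsymbol{T}}

\begin{document}

\title[On a theorem of Gupta and Ray]
{On a Theorem of Gupta and Ray and the constant $C_2^+(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_2(n)$ be the best constant in the von Neumann inequality for
polynomials of degree at most two in $n$ commuting contractions, and let
$C_2^+(n)$ be the best constant for quadratic forms with a non-negative
definite matrix. Gupta and Ray proved that $C_2^+(n)\to\pi/2$ by a reduction
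to the positive Grothendieck inequality and the sharpness of its constant.
We give a short direct proof, which uses neither, of the more precise statement
\[
\frac{d}{d+2}\cdot\frac{\pi}{2}\le C_2^+(n)\le\frac{\pi}{2},\qquad n\ge 3^d.
\]
The lower bound comes from an explicit polynomial with variables indexed by
$\{-1,0,1\}^d$, so no discretization is needed. Combined with an interpolation
argument of Pisier, this gives a self-contained proof that $\lim_n C_2(n)$
exceeds the complex Grothendieck constant, which is the answer of Gupta and Ray
to a question of Varopoulos.
\end{abstract}

\maketitle

\section{Introduction}

For a polynomial $p$ in $n$ complex variables, write $\|p\|_\infty$ for the
maximum of $|p|$ on the closed unit polydisc $\overline{\D}{}^n$. Write
$\mathscr C_n$ for the class of commuting tuples $\bT=(T_1,\ldots,T_n)$ of
contractions on complex Hilbert spaces. The inequality
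$\|p(\bT)\|\le\|p\|_\infty$ holds on $\mathscr C_1$ by a theorem of von Neumann
\cite{vN} and on $\mathscr C_2$ by a theorem of And\^o \cite{Ando}. It fails on
$\mathscr C_3$ \cite{V1,CD}, and the counterexample of Varopoulos and Kaijser
in \cite{V1} is quadratic. The extent of the failure in degree two is measured by
\[
C_2(n)=\sup\{\|p(\bT)\| : \deg p\le 2,\ \|p\|_\infty\le 1,\ \bT\in\mathscr C_n\}.
\]

\begin{defi}[Grothendieck Constants]
For a complex square matrix $A=(a_{jk})$, put
$\|A\|_{\infty\to1}=\max\{|\sum a_{jk}s_jt_k| : s_j,t_k\in\overline{\D}\}$.
The complex Grothendieck constant $K_G^{\C}$ is the smallest number such that
\begin{equation}\label{GT}
\Big|\sum_{j,k}a_{jk}\langle x_j,y_k\rangle\Big|\le K_G^{\C}\,\|A\|_{\infty\to1}
\end{equation}
for every $A$ and all $x_j,y_k$ in the unit ball of a complex Hilbert space.
Taking real scalars throughout and allowing only non-negative definite $A$
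defines the real positive Grothendieck constant $K_G^+(\R)$.
\end{defi}

Varopoulos \cite{V2} placed $\lim_n C_2(n)$ between $K_G^{\C}$ and $2K_G^{\C}$,
leaving open whether it equals $K_G^{\C}$. Gupta and Ray \cite{GR} showed that
it does not. With $p_A(z)=\sum_{j,k}a_{jk}z_jz_k$, and with $M_n^+(\C)$ the cone
of non-negative definite $n\times n$ matrices, they introduced
\[
C_2^+(n)=\sup\Big\{\frac{\|p_A(\bT)\|}{\|p_A\|_\infty} :
0\ne A\in M_n^+(\C),\ \bT\in\mathscr C_n\Big\}.
\]
Both $C_2(n)$ and $C_2^+(n)$ are non-decreasing in $n$, since unused variables
may be added, and $C_2^+(n)\le C_2(n)$. The main theorem of \cite{GR} says that
$C_2^+:=\lim_n C_2^+(n)$ is equal to $\pi/2$.

The proof in \cite{GR}, which is the only one we have found, has two layers.
The first identifies $C_2^+$ with $K_G^+(\R)$. It passes from complex vectors
to real ones, shows that $\|p_A\|_\infty$ is attained at a vector of signs, and
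reduces bilinear forms to quadratic ones, for vectors and again for scalars.
The second layer is the equality $K_G^+(\R)=\pi/2$, which is quoted. For the
inequality $K_G^+(\R)\le\pi/2$, see \cite{Gro,Rietz,Nes} and
\cite[\S 5]{Pis12}. The proofs of sharpness known to us use Grothendieck's
kernel $x\cdot y$ on a sphere or on Gaussian space. The kernel has to be
approximated by finite matrices in each dimension before the dimension is sent
to infinity; see \cite{AN} or \cite[\S 4 and Appendix A]{BBT}. The explicit
polynomials in \cite[\S 3]{GR}, made from matrices of Fishburn and Reeds
\cite{FR}, reach only $3/2$ in the limit.

In this paper we replace both layers by one short argument, given in
Section~\ref{Main}. For the upper bound, the triangle inequality bounds
$\|p_A(\bT)h\|$, where $h$ is a unit vector, by a number $S$, and one Gaussian
average gives $S^2\le\frac{\pi}{2}\|p_A\|_\infty S$. For the lower bound, we
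test a multiple of
\begin{equation}\label{Explicit}
\sum_{i=1}^d\Big(\sum_{x\in\{-1,0,1\}^d}4^{-|x|^2}\,x_i\,z_x\Big)^2
\end{equation}
on explicit matrices of size $d+2$. This also gives an estimate in terms of
$n$, of the kind asked for in \cite[\S 3]{GR}. The tools are the inequalities
of Cauchy--Schwarz and Jensen and calculus in one variable. The ideas taken
from earlier work are listed in Remark~\ref{Credit}.

In Section~\ref{Question} we deduce that $\lim_n C_2(n)>K_G^{\C}$. At this
point \cite{GR} appeals to Haagerup's bound on $K_G^{\C}$ \cite{Haa87}, whose
proof is a delicate study of elliptic integrals. Pisier's earlier and much
easier bound \cite{Pis78} suffices, and we include its proof. We quote
Haagerup's bound only to recover the numerical factor $1.118$ of \cite{GR}.

\section{Upper and Lower Bounds for the constant $C_2^+(n)$}\label{Main}

This section contains the whole proof of the main theorem. For $u,v\in\C^d$ we
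write $u\cdot v=\sum_i u_iv_i$, with no conjugation, and $|u|$ for the
Euclidean norm. We need two lemmas, the first of which is the upper bound.

\begin{lemm}\label{Upper}
If $A\in M_n^+(\C)$ and $\bT\in\mathscr C_n$, then
$\|p_A(\bT)\|\le\frac{\pi}{2}\|p_A\|_\infty$.
\end{lemm}

\begin{proof}
The matrix $(A+A^{\mathrm t})/2$ is real and non-negative definite and gives
the same polynomial, so we may take $A$ real. For $y\in\R^n$, let
$s\in\{-1,1\}^n$ consist of the signs of the entries of $Ay$. The
Cauchy--Schwarz inequality for the form defined by $A$ gives
\begin{equation}\label{CS}
\Big(\sum_j|(Ay)_j|\Big)^2=(s\cdot Ay)^2\le p_A(s)\,p_A(y)
\le\|p_A\|_\infty\sum_j y_j(Ay)_j.
\end{equation}
Fix a unit vector $h$ and put
\[
x_k=T_kh,\qquad v_j=\sum_k a_{jk}x_k,\qquad S=\sum_j\|v_j\|.
\]
Then $\|p_A(\bT)h\|=\|\sum_j T_jv_j\|\le S$. The real span of $x_1,\ldots,x_n$
is a Euclidean space under $\Re\langle\cdot,\cdot\rangle$. Let $g$ be a
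standard Gaussian vector in it, and take $y_k=\Re\langle g,x_k\rangle$. Then
$(Ay)_j=\Re\langle g,v_j\rangle$, so that
\[
\E|(Ay)_j|=\sqrt{2/\pi}\,\|v_j\|,\qquad
\E[y_j(Ay)_j]=\Re\langle x_j,v_j\rangle\le\|v_j\|.
\]
Taking expectations in \eqref{CS} and using $(\E Y)^2\le\E Y^2$, we obtain
$\frac{2}{\pi}S^2\le\|p_A\|_\infty S$. Hence $S\le\frac{\pi}{2}\|p_A\|_\infty$.
\end{proof}

Let $X=(X_1,\ldots,X_d)$ be the random point of $Q=\{-1,0,1\}^d$ whose
coordinates are independent and take the values $-1,0,1$ with probabilities
$\frac16,\frac23,\frac16$. Thus $X=x$ with probability
$\mu(x)=(2/3)^d\,4^{-|x|^2}$. The point of these weights is that, in every
direction, the first absolute moment of $X$ is at most that of a Gaussian
vector with the same covariance.

\begin{lemm}\label{Moment}
For every $u\in\R^d$, we have $\E|u\cdot X|\le\sqrt{2/(3\pi)}\,|u|$.
\end{lemm}

\begin{proof}
The function $f(t)=\frac{t^2}{6}+\log\frac{2+\cos t}{3}$ is non-negative on
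$\R$, because
\[
f(0)=f'(0)=0,\qquad f''(t)=\frac{(1-\cos t)^2}{3(2+\cos t)^2}\ge0.
\]
We may assume that $|u|=1$. By independence and symmetry of the coordinates,
\[
\E\cos(t\,u\cdot X)=\prod_{i=1}^d\frac{2+\cos(tu_i)}{3}
\ge\prod_{i=1}^d e^{-t^2u_i^2/6}=e^{-t^2/6}.
\]
The formula $|r|=\frac{2}{\pi}\int_0^\infty(1-\cos tr)\,t^{-2}\,dt$ for real
$r$, followed by an integration by parts, now gives
\[
\E|u\cdot X|\le\frac{2}{\pi}\int_0^\infty\frac{1-e^{-t^2/6}}{t^2}\,dt
=\frac{2}{3\pi}\int_0^\infty e^{-t^2/6}\,dt=\sqrt{\frac{2}{3\pi}}.\qedhere
\]
\end{proof}

The operators for the lower bound go back to Varopoulos \cite{V1,V2} and are
also the ones used in \cite{GR}.

\begin{defi}[Varopoulos Operator]
For $x\in\R^d$, put $\hat x=x/|x|$, with $\hat0=0$, and define $T_x$ on
$\C\oplus\C^d\oplus\C$ by
\[
T_x(\alpha,\xi,\beta)=(0,\ \alpha\hat x,\ \hat x\cdot\xi).
\]
\end{defi}

Each $T_x$ is a contraction since $|\hat x|\le1$. These operators commute, because
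\begin{equation}\label{Product}
T_xT_y(\alpha,\xi,\beta)=\big(0,\ 0,\ (\hat x\cdot\hat y)\,\alpha\big).
\end{equation}

\begin{thm}\label{MainTheorem}
If $d\ge1$ and $n\ge3^d$, then
\[
\frac{d}{d+2}\cdot\frac{\pi}{2}\le C_2^+(n)\le\frac{\pi}{2}.
\]
In particular, $C_2^+=\pi/2$.
\end{thm}

\begin{proof}
In view of Lemma~\ref{Upper}, it remains to prove the lower bound, and we may
take $n=3^d$. In the variables $z=(z_x)_{x\in Q}$, consider
\[
p(z)=w(z)\cdot w(z),\qquad\text{where}\quad w(z)=\sum_{x\in Q}\mu(x)\,z_x\,x.
\]
This is a multiple of \eqref{Explicit}. It equals $p_A$ for the Gram matrix $A$
of the real vectors $\mu(x)x$, which is non-zero and non-negative definite.

We first bound $\|p\|_\infty$. Choose $z$ in the closed polydisc at which $|p|$
is largest. After multiplying $z$ by a scalar of modulus one, we have
$p(z)=\|p\|_\infty$. Write $w(z)=u+iv$ with $u,v\in\R^d$. By Lemma~\ref{Moment},
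\[
|u|^2=\sum_{x\in Q}\mu(x)\,(\Re z_x)\,(u\cdot x)\le\E|u\cdot X|
\le\sqrt{\frac{2}{3\pi}}\;|u|.
\]
Consequently,
\begin{equation}\label{Scalar}
\|p\|_\infty=\Re p(z)=|u|^2-|v|^2\le\frac{2}{3\pi}.
\end{equation}

Next take $\bT=(T_x)_{x\in Q}$. Using \eqref{Product}, expanding both dot
products, and keeping only the terms with $i=l$, we get
\[
\|p(\bT)\|=\sum_{x,y\in Q}\mu(x)\mu(y)\,(x\cdot y)(\hat x\cdot\hat y)
=\sum_{i,l=1}^d\big(\E[X_i\hat X_l]\big)^2\ge d\,\big(\E[X_1\hat X_1]\big)^2.
\]
The event $X_1\ne0$ has probability $1/3$, and conditionally on it $|X|^2$ has
mean $1+(d-1)/3=(d+2)/3$. Jensen's inequality for the convex function
$r\mapsto r^{-1/2}$ therefore gives
\[
\E[X_1\hat X_1]=\frac13\,\E\big[\,|X|^{-1}\ \big|\ X_1\ne0\,\big]
\ge\frac{1}{\sqrt{3(d+2)}}.
\]
Thus $\|p(\bT)\|\ge\frac{d}{3(d+2)}$. Together with \eqref{Scalar}, this yields
$\|p(\bT)\|/\|p\|_\infty\ge\frac{d}{d+2}\cdot\frac{\pi}{2}$.
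\end{proof}

\begin{rema}\label{Credit}
Writing a Hilbert space norm as a Gaussian first moment, as in
Lemma~\ref{Upper}, is the classical mechanism behind the little Grothendieck
theorem; see \cite[\S 5]{Pis12}. Here it is applied straight to the sum $S$,
which makes the reductions of \cite{GR} unnecessary. The matrix in the proof of
Theorem~\ref{MainTheorem} is Grothendieck's kernel \cite{Gro} with a different
measure, and Fishburn and Reeds \cite{FR} already used points of $Q$ with two
non-zero coordinates. Rotating $z$ and discarding $|v|^2$ in \eqref{Scalar}
follows \cite[\S 2]{GR}. In Lemma~\ref{Moment}, the inequality $f\ge0$ is an
integrated form of the Cusa--Huygens inequality. The integral formula for $|r|$
is the one used by Haagerup \cite{Haa81} for the Khintchine inequality.
Havrilla and Tkocz \cite{HT} applied it to variables with a large atom at zero,
to bound the first moment from below. What we have not found elsewhere is the
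use of the measure $\mu$, which obeys the Gaussian bound with no error term and
so removes the discretization.
\end{rema}

\section{The Question of Varopoulos and the constant $K_G^{\C}$}\label{Question}

To pass from Theorem~\ref{MainTheorem} to the question of Varopoulos, one needs
only $K_G^{\C}<\pi/2$. The next lemma, and the idea of proving it by
interpolation, are due to Pisier \cite{Pis78}. Euler's constant is denoted by
$\gamma$.

\begin{lemm}[Pisier]\label{Pisier}
$K_G^{\C}\le e^{1-\gamma}=1.526\ldots$
\end{lemm}

\begin{proof}
Fix an $n\times n$ matrix $A$ with $\|A\|_{\infty\to1}=1$, and let $K\ge1$ be
the supremum of the left side of \eqref{GT} for this $A$. Only $2n$ vectors
occur, so $K$ is attained at some $x_j,y_k$ in the unit ball of $\C^{2n}$.
Identify $\C^{2n}$ isometrically with the span in $L^2$ of $2n$ independent
standard complex Gaussian variables. Then $x_j,y_k$ are complex Gaussian
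variables of variance at most one, so $\E|x_j|^{2t}$ and $\E|y_k|^{2t}$ are at
most $\Gamma(1+t)$ for $t>0$.

Put $\zeta^{[s]}=\zeta|\zeta|^{s-1}$ for complex $\zeta\ne0$, put $0^{[s]}=0$,
and define
\[
F(s)=\sum_{j,k}a_{jk}\,\E\big[x_j^{[s]}\,(\overline{y_k})^{[s]}\big].
\]
Fix $t>1$. On the strip $0\le\Re s\le t$ the integrands are dominated by
$1+|x_jy_k|^t$, so $F$ is bounded and continuous there and holomorphic inside.
When $\Re s=0$, the variables $x_j^{[s]}$ and $(\overline{y_k})^{[s]}$ have
modulus at most one, so $|F(s)|\le\|A\|_{\infty\to1}=1$. When $\Re s=t$, their
$L^2$ norms are at most $\Gamma(1+t)^{1/2}$, so $|F(s)|\le K\,\Gamma(1+t)$ by
the definition of $K$. The three lines theorem gives
\[
K=|F(1)|\le\big(K\,\Gamma(1+t)\big)^{1/t},
\qquad\text{that is,}\qquad
\log K\le\frac{\log\Gamma(1+t)}{t-1}.
\]
As $t\downarrow1$, the last quotient tends to $\Gamma'(2)=1-\gamma$.
\end{proof}

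\begin{coro}
There is an $\epsilon>0$ such that
$\lim_{n\to\infty}C_2(n)\ge(1+\epsilon)K_G^{\C}$.
\end{coro}

\begin{proof}
By Theorem~\ref{MainTheorem} and Lemma~\ref{Pisier},
\[
\lim_{n\to\infty}C_2(n)\ge C_2^+=\frac{\pi}{2}>1.029\,e^{1-\gamma}
\ge1.029\,K_G^{\C}.\qedhere
\]
\end{proof}

\begin{rema}
Haagerup \cite{Haa87} proved that $K_G^{\C}\le1.40491$. Using this in place of
Lemma~\ref{Pisier} gives the value $\epsilon=0.118$ obtained in \cite{GR},
since $1.118\times1.40491<1.5707<\pi/2$.
\end{rema}

\end{document}
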